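# The 56 orientable small covers of the 120-cell, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Zheng showed by exhaustive computer search that the right-angled 120-cell has exactly 56 orientable small covers up to homeomorphism. We give a proof that can be checked by hand. Every such cover comes from a Hopf fibration of the 600-cell and the essentially unique four-colouring of the icosahedron. Burnside's lemma then gives the number 56.

## 1. Introduction

**Theorem 1** (Ma–Zheng [MZ]). *There are exactly 56 orientable small covers over the right-angled hyperbolic 120-cell, up to homeomorphism.*

Garrison and Scott [GS] found the first small cover of the 120-cell, which is non-orientable, and reduced the homeomorphism problem to combinatorics. The only previous proof of Theorem 1 known to us is that of [MZ]. A search with a reported running time of eight days produces 61,440 normalised characteristic functions, and a second computation sorts them into classes.

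What is new here is a description of all orientable characteristic functions (Theorem 2), and with it a proof of Theorem 1 that uses no machine computation and no result of [MZ]. The Hopf fibration of the 120-cell into twelve rings is classical; see [SS]. Lin and Martelli [LM] use a colouring in $\mathbb F_2^7$ that alternates along these rings, for a different purpose. We do not treat non-orientable covers.

A *characteristic function* $\lambda$ assigns a vector of $\mathbb F_2^4$ to each facet of the 120-cell, so that the four facets at each vertex receive a basis. Besides the standard geometry of the 600-cell, we use three published facts. They are also the starting point of [MZ], and they do not tell us which $\lambda$ exist.

* The small covers are the manifolds $M(\lambda)$ associated with characteristic functions [DJ].
* $M(\lambda)$ is orientable if and only if some linear functional equals $1$ on every value of $\lambda$ [NN].
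* $M(\lambda)$ and $M(\mu)$ are homeomorphic if and only if $\lambda$ and $\mu$ differ by a symmetry of the 120-cell and an element of $GL_4(\mathbb F_2)$ [GS].

In the orientable case the functional is unique. We may therefore assume that $\lambda$ takes values in a fixed affine hyperplane, whose stabiliser in $GL_4(\mathbb F_2)$ acts on it as the full affine group.

Let $K$ be the boundary of the dual 600-cell. It has 120 vertices, 720 edges and 1200 triangles. A **colouring** is a map from the vertices of $K$ to $\mathbb F_2^3$ such that no tetrahedron has all its colours in one affine plane. Two colourings are **equivalent** if they differ by a symmetry of $K$ and an affine bijection of $\mathbb F_2^3$. We must show that there are 56 equivalence classes.

## 2. Notation and the structure theorem

We write colours as $0,\dots,7$, added bitwise. In equations, a vertex stands for its colour. The *direction* of an edge $uv$ is $u+v$. Opposite edges of a tetrahedron have different directions.

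For $d\ne0$, a *class mod $d$* is a pair $\{x,x+d\}$. The union of two classes is a plane. The complement $P^c$ of a plane $P$ is a parallel plane.

### Rings

The *ring* of an edge is its link, a pentagon. If the edge has direction $d$, its ends form one class mod $d$, and its ring is properly coloured by the other three. So the classes round the ring read

$$A,\ B,\ A,\ B,\ C. \tag{1}$$

The vertex of class $C$ is the *lone vertex*. By (1), the ring meets each of the three planes containing the edge.

An edge is *planar* if its ring lies in a plane. That plane meets three classes, so it meets every class exactly once. Hence an edge is planar exactly when its ring has only three colours, and then the plane contains exactly one end of the edge.

### Links

The link of a vertex $u$ is an icosahedron. We label it by two antipodal vertices $N,S$ and a cyclic *belt* $x_1,y_1,\dots,x_5,y_5$. Its faces are $Nx_ix_{i+1}$, $Sy_iy_{i+1}$, and the triples of consecutive belt vertices. The edges $uN$ and $uS$ have rings $(x_i)$ and $(y_i)$, and the other rings are

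$$ux_i:\ N,x_{i-1},y_{i-1},y_i,x_{i+1},\qquad uy_i:\ S,y_{i-1},x_i,x_{i+1},y_{i+1}.$$

If $u=0$, each face has three distinct nonzero colours that do not form one of the triples

$$123,\quad145,\quad167,\quad246,\quad257,\quad347,\quad356.$$

### The grid

Every edge lies on a great decagon. The two neighbours of a vertex on such a decagon are antipodal in its link. We use the classical coordinates adapted to a decagon (see [C, DV] for background).

Let $\zeta=\exp(\pi\sqrt{-1}/5)$, and let $r_1>r_2>0$ satisfy $r_1^2+r_2^2=1$ and $r_1r_2=1/\sqrt5$. For $i,j\in\mathbb Z/10$, the vertices of $K\subset\mathbb C^2$ are

$$a_i=(\zeta^{i-1/2},0),\qquad b_j=(0,\zeta^{j-1/2}),\qquad [i,j]=\begin{cases}(r_1\zeta^i,r_2\zeta^j),&i+j\text{ even},\\(r_2\zeta^i,r_1\zeta^j),&i+j\text{ odd}.\end{cases}$$

We view $[i,j]$ as the *cell* in row $i$ and column $j$ of a toroidal chessboard, and call it even or odd with $i+j$. Vertices are adjacent when their real inner product is $\cos(\pi/5)$. This gives the following description.

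* The $a_i$ form a great decagon $\mathbf a$. The ring of $a_ia_{i+1}$ consists of the even cells of row $i$.
* The $b_j$ form a great decagon $\mathbf b$. The ring of $b_jb_{j+1}$ consists of the odd cells of column $j$.
* Two cells are adjacent when they are a king's move apart or consecutive in one of these rings.

The tetrahedra are the sets of four mutually adjacent vertices. They include every $2\times2$ square. They also include every odd cell together with its two row neighbours and one column neighbour.

Any directed great decagon can be moved to $\mathbf a$ by a symmetry. The maps $[i,j]\mapsto[i,-j]$ and $[i,j]\mapsto[i,j+2]$ extend to symmetries fixing $\mathbf a$.

### Hopf colourings

The orbits of multiplication by $\zeta$ are twelve decagons, the *fibres*. They are $\mathbf a$, $\mathbf b$ and the diagonals $D_k=\{[i,i+k]:i\in\mathbb Z/10\}$.

Their adjacency graph is an icosahedron, with antipodal vertices $\mathbf a,\mathbf b$ and belt $D_0,\dots,D_9$. Each vertex is adjacent to two consecutive vertices of each neighbouring fibre. Each tetrahedron consists of an edge of one fibre and a vertex from each of two others.

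Choose $t\neq0$, and properly colour this icosahedron by the four classes mod $t$. Then colour each fibre alternately with the two members of its class. Every tetrahedron receives one whole class and a point from each of two others, so this is a colouring. We call it a **Hopf colouring**.

A Hopf colouring determines $t$, which is the sum of the twelve neighbours of any vertex. It also determines the fibres, which are formed by the edges of direction $t$.

**Theorem 2.** *Every colouring is equivalent to a Hopf colouring.*

Section 3 reduces this to finding one suitable decagon. Sections 4 and 5 find that decagon, with and without planar edges.

## 3. Six fibres suffice

**Lemma 3.** *Suppose all edges of $\mathbf a,D_0,D_2,D_4,D_6,D_8$ have the same direction $t$. Then the colouring is a Hopf colouring.*

*Proof.* Work with classes mod $t$. By (1) we may assume that the six fibres have classes $O,A,B,A,B,C$, in the order listed. A vertex cannot have the class of a neighbouring fibre of constant class. Hence

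$$D_1,D_3,D_5\subset O\cup C,\qquad D_7\subset O\cup A,\qquad D_9\subset O\cup B.$$

Let $D_k(j)$ be the cell of $D_k$ in column $j$. For even $k$, the cells $D_{k-1}(j)$ and $D_{k+1}(j+1)$ form a $2\times2$ square with an edge of $D_k$. So

$$D_{k-1}(j)\text{ and }D_{k+1}(j+1)\text{ have different classes}\qquad(k\text{ even}).\tag{2}$$

Each $b_j$ forms a tetrahedron with three cells of $D_1\cup D_3$, so $\mathbf b\subset A\cup B$. The ring of $b_jb_{j+1}$ therefore meets the plane $A\cup B$, but not in two adjacent vertices. Thus exactly one of $D_7(j),D_9(j)$ has class $O$.

If $D_7(j)$ has class $O$, then $D_9(j+1)$ does not, by (2), so $D_7(j+1)$ does. Consequently either all of $D_7$ or all of $D_9$ has class $O$. Now (2) determines the classes of $D_1,D_3,D_5$, and only one class remains for $\mathbf b$:

$$(D_1,D_3,D_5,D_7,D_9;\mathbf b)=(C,O,C,O,B;A)\quad\text{or}\quad(C,O,C,A,O;B).\tag{3}$$

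Every fibre has constant class, as required. ∎

## 4. Colourings with a planar edge

**Lemma 4.** *Suppose the ring of $uN$ lies in a plane $P$ containing $u$. Let $s$ be the sum of its two repeated colours.*

1. *The ring of $uS$ is obtained from that of $uN$ by shifting one step along the belt and adding $u+S$.*
2. *All edges of the decagon through $uN$ are planar, and their rings lie alternately in $P$ and $P^c$.*
3. *$N\equiv S \pmod s$.*

*Proof.* Normalise so that $u=0$ and $(x_1,\dots,x_5)=(1,2,1,2,3)$. Then $s=3$. Each $y_i$ forms a face with $x_i,x_{i+1}$, so it lies in $P^c$. Hence $uS$ is planar and $S\in P^c$. Repeating this along the decagon proves part 2.

The differences $d_i=y_{i-1}+y_i$ lie in $\{1,2,3\}\setminus\{x_i\}$. Since $uS$ is planar, three consecutive $d_i$ are equal and the other two take the remaining values. The equal ones can only be $d_1,d_2,d_3$ or $d_2,d_3,d_4$. By reflection, assume the latter. Then $(d_i)=(2,3,3,3,1)=(x_{i-1}+x_i)$, so $y_i=x_i+t$ for some $t$. As $S$ is the remaining point of $P^c$, we have $S=t$. This proves part 1.

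We have $N\in P^c$. If part 3 fails, then $N\in\{y_1,y_2\}$, so the ring $N,x_1,y_1,y_2,x_3$ of $ux_2$ has only three colours. By part 2, applied to this planar edge, the opposite edge $uy_4$ is planar too. But its ring has five colours, namely $t,\,t+1,\,2,\,3,\,t+3$. ∎

**Proposition 5.** *Theorem 2 holds for colourings with a planar edge.*

*Proof.* Take the decagon of Lemma 4 as $\mathbf a$, directed from $N$ to $u$. Let $t_i$ be the direction of $a_ia_{i+1}$. The ring in row $i$ is the ring in row $i-1$, shifted by one column and translated by $t_i$. So $s$ is the same in every row, and all the $t_i$ agree mod $s$. Hence all even cells, except the lone vertices of these rings, lie in one plane $\Pi$ with directions $s,\,t_0,\,t_0+s$.

If neither row neighbour of an odd cell is lone, then neither column neighbour is lone. Such a cell forms a tetrahedron with three vertices in $\Pi$, so it lies in $\Pi^c$.

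The columns of the lone vertices form a closed walk of ten steps $\pm1$ in $\mathbb Z/10$. If the steps are not all equal, there are five of each sign, and the walk misses four consecutive columns. The odd cells of the middle two then lie in $\Pi^c$. These form the rings of two consecutive edges of $\mathbf b$, contradicting Lemma 4(2).

We may therefore assume that the lone vertices form $D_8$. Then $[i,j]=[i-1,j-1]+t_i$ for all even cells. By Lemma 3, it remains to show that the $t_i$ are equal.

Suppose, say, that $t_1=t_0+s$. Put $x=[0,2]$. Then $[0,0]=[0,4]=x+s$, so

$$[\pm1,3]=x+t_1,\qquad[\pm1,1]=x+t_0.$$

The triangle $[0,3],[1,2],[-1,2]$ lies in $\Pi^c$, so one of its edges has direction $t_1$. Each edge $[0,3][\pm1,2]$ is opposite, in a $2\times2$ square, to the edge $[0,2][\pm1,3]$ of direction $t_1$. So it is the edge $[1,2][-1,2]$ that has direction $t_1$. The same argument with column 1 in place of column 3 gives this edge direction $t_0$, a contradiction. ∎

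## 5. Colourings without planar edges

In this section no edge is planar, so every ring has at least four colours.

The *apices* of a triangle are the two vertices that complete it to a tetrahedron. The triangle is *flat* if they have the same colour.

**Lemma 6.** *There are exactly 120 flat triangles.*

*Proof.* Count pairs consisting of a triangle and one of its edges, such that the apices agree modulo the direction of that edge. By (1), each edge occurs twice. Both apices lie off the plane of the triangle, so their sum is either $0$ or the direction of exactly one of its edges. Thus a flat triangle occurs three times and any other triangle once. If $f$ triangles are flat, then $2\cdot720=1200+2f$. ∎

Let $uvw$ be flat, with apices $p,q$. The ring of $uv$ consists of $p,w,q$ and two more vertices, which (1) describes.

* One agrees with $w$ mod $u+v$. Since $uv$ is not planar, its colour is $u+v+w$. Call it the **mate** of $uv$.
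* The other is the lone vertex, of colour $p+w+v$ or $p+w+u$. **Orient** $uv$ towards $u$ in the first case and towards $v$ in the second.

In particular, an edge lies in at most one flat triangle, so these definitions are unambiguous.

A corner of a flat triangle is a *sink* if both its edges point in, and a *source* if both point out. A triangle with a sink has exactly one sink and one source.

A corner is *one-sided* if the mates of its two edges are adjacent to the same apex. Each of the three mates is adjacent to one of the two apices, so **every flat triangle has a one-sided corner**.

Say that $u$ has type H, G or E if its link can be labelled as follows, after an affine change of colours with $u=0$.

| type | $N$ | $x_1\,y_1$ | $x_2\,y_2$ | $x_3\,y_3$ | $x_4\,y_4$ | $x_5\,y_5$ | $S$ |
|---|---|---|---|---|---|---|---|
| H | 1 | 4 5 | 2 3 | 4 5 | 3 2 | 6 7 or 7 6 | 1 |
| G | 1 | 4 7 | 2 3 | 4 5 | 3 2 | 6 5 | 1 |
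| E | 1 | 4 5 | 2 3 | 4 5 | 6 2 | 3 6 | 1 |

**Lemma 7.** *If $u$ has a one-sided corner, then it has type H or G, with that corner in the triangle $uNx_2$. If $u$ has a source corner, then it has type H or E.*

*Proof.* Label the link so that the flat triangle is $uNx_2$ and the mate of $ux_2$ is $y_2$. Normalise so that

$$u=0,\quad N=1,\quad x_2=2,\quad x_1=x_3=4.$$

Then $y_2=3$ and $y_1\in\{5,7\}$. One of $x_4,x_5$ is $3$, and the other is $6$ or $7$. Each of $uN,ux_2$ points to $u$ exactly when its lone vertex is $7$. Let $\sigma$ be the linear map that exchanges $1,2$ and fixes $4$.

*One-sided corners.* Here $x_4=3$ and $x_5\in\{6,7\}$. Since $y_2=x_4$, the triangle $ux_3y_3$ is flat. The mate of $ux_3$ is $N$ or $x_2$ and has colour $4+y_3$, so $y_3\in\{5,6\}$. Using $\sigma$ and the reflection exchanging $N,x_2$, we may assume $y_3=5$. The ring of $uy_3$ then shows that one of $S,y_4$ is $1$ and the other is $2$ or $7$.

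Suppose $y_4=1$. The face $y_4x_5y_5$ and the edge $y_5x_1$ give $y_5\in\{2,3,5\}$.

* If $S=2$, then $y_5=5$, and the face $Sy_5y_1$ leaves no colour for $y_1$.
* If $S=7$, then $y_1=5$ and $y_5=3$, so $uS$ is planar.

Hence $S=1$. If $y_4=7$, then $x_5=6$ and $y_5\in\{3,5\}$, so $uS$ is again planar. Thus $y_4=2$ and $y_5\in\{5,6,7\}$. The faces $y_4x_5y_5$ and $Sy_5y_1$ leave

$$(x_5,y_5,y_1)=(6,7,5),\quad(7,6,5),\quad(6,5,7).$$

These are H, H and G. In the last case the corner is not a source.

*Sources that are not one-sided.* Here $x_5=3$, $x_4=6$ and $y_1=5$. The faces with two known vertices give

$$y_3\in\{1,5\},\qquad y_5\in\{2,6\},\qquad S,y_4\in\{1,2,4,7\}.$$

Suppose $y_5=2$. Then $y_4\in\{4,7\}$ and $S\in\{1,4\}$. If $y_4=4$, then $S=1$, and no colour is left for $y_3$. So $y_4=7$ and $y_3=5$. Since $uy_2$ is not planar, $S=1$. This link has type H: exchange $N,S$, read the belt backwards from $y_3$, and swap the colours $2\leftrightarrow3$ and $4\leftrightarrow5$.

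The case $y_3=1$ reduces to this one by $\sigma$ and the half-turn exchanging $N,x_2$.

Finally, suppose $y_3=5$ and $y_5=6$. Since $uy_2$ and $ux_5$ are not planar, $S\in\{1,7\}$ and $y_4\in\{2,7\}$. The two faces on $Sy_4$ force $(S,y_4)=(1,2)$. This is type E. ∎

The following four facts are read from the table.

**(a)** In type H, the flat triangles at $u$ are $uNx_2$, $uSy_2$ and $ux_3y_3$. Only the first is one-sided at $u$, and the third has a sink at $u$. The edges $ux_2,uy_2$ point away from $u$ and have mates $y_2,x_2$. The edges $uN,uS$ have mates $x_4,y_4$, and exactly one of them points to $u$. So $u$ has exactly one source corner and one sink corner.

**(b)** In types H and G, the triangle $ux_3y_3$ has a sink at $u$. Its two edges at $u$ have mates $N$ and $S$. Both $uN$ and $uS$ lie in flat triangles.

**(c)** Suppose an edge $vu$ of a one-sided corner at $u$ points to $u$. Let $m$ be its mate, and let $p$ be the apex adjacent to $m$. Then $um$ lies in no flat triangle, and its ring begins $v,p,\ell$, where $\ell$ is its lone vertex. Indeed, by Lemma 7, $um$ has direction $3$ and its ring is

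$$(N,x_3,y_3,y_4,x_5)=(1,4,5,2,7)\ \text{ in H},\qquad(x_2,x_3,y_3,S,y_1)=(2,4,5,1,7)\ \text{ in G}.$$

**(d)** In type E, the flat triangles at $u$ are $uNx_2$, $uy_2S$ and $uy_4x_5$. All three corners at $u$ are sources, and none is one-sided. Their six other vertices are paired by the *connecting edges* $x_2y_2$, $Sy_4$ and $x_5N$. For each connecting edge $hh'$, the mate of $uh$ is $h'$ and the mate of $uh'$ is $h$. One apex of $uhh'$ is an apex of the flat triangle on $uh$, and the other is an apex of the flat triangle on $uh'$.

**Lemma 8.** *Every vertex has type H, and every flat triangle has a sink.*

*Proof.* Let $u$ have type H or G, and let $v$ be the source of $ux_3y_3$. We claim that $v$ has type H.

Otherwise $v$ has type E. By (d), each of the three flat triangles at $v$ has a one-sided corner at an end of one of the three connecting edges. A connecting edge cannot supply such corners at both ends, since (c) would put its lone vertex in two different places. The connecting edge through $u$ lies in a flat triangle, by (b), so by (c) it supplies none. This leaves at most two one-sided corners for three triangles, which proves the claim.

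A vertex of type H has only one source corner, and the triangle of that corner has only one sink. So $u\mapsto v$ injects the vertices of type H or G into the vertices of type H. These two finite sets are therefore equal.

Thus every one-sided corner is at a vertex of type H, and each such vertex has just one. By Lemma 6 there are at least 120 one-sided corners, so all 120 vertices have type H. Their 120 sink corners account for all the flat triangles. ∎

**Proposition 9.** *Theorem 2 holds for colourings without planar edges.*

*Proof.* Label every link as in type H. Call $N,S$ the *poles* of the vertex, and call the edge $x_2y_2$ its *crossbar*.

Fix a vertex $u$. By (a), there is a flat triangle oriented $v\to u\to w$, with $v$ a pole of $u$. By Lemma 8, its sink is $w$ and its source is $v$. The crossbar of $u$ joins $w$ to the mate of $uw$. By (b), applied at $w$, this edge lies in a flat triangle. As $u$ was arbitrary, *every crossbar lies in a flat triangle*.

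Now apply (a) at the source $v$. One of $u,w$ is a pole of $v$, and the other lies on its crossbar. If $u$ lay on the crossbar, that crossbar would join $u$ to the mate of $uv$. In the labelling at $u$, this is the edge $ux_4$ or $uy_4$, which lies in no flat triangle. So $u$ is a pole of $v$.

Since $uv$ points away from $v$, we can repeat the argument with $v$ and its other pole. We obtain a great decagon on which the neighbours of each vertex are its poles. Take it as $\mathbf a$.

In type H, the edges to the poles and the five edges $x_ky_k$ all have the same direction. So all edges of $\mathbf a$ have one direction $t$, and the ring in each row is the ring in the previous row, shifted by one column and translated by $t$.

Consecutive shifts have the same sign. Indeed, write $w=[i,j]$. The crossbars of $u$ and $v$ join $w$ to the mates of $uw$ and $vw$, which are antipodal in the link of $w$ by (b). Shifts of opposite sign would make these mates $[i\pm1,j+\epsilon]$ for a single $\epsilon=\pm1$. But those two cells have the common neighbour $[i,j+2\epsilon]$ in that link.

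After reflecting the columns if necessary, Lemma 3 applies. ∎

Propositions 5 and 9 prove Theorem 2.

## 6. Proof of Theorem 1

A Hopf colouring determines its fibres, so any equivalence between two Hopf colourings preserves the fibration.

**Symmetries of the fibration.** Identify the vertices of $K$ with the binary icosahedral group $I$. The symmetries are the maps $x\mapsto gxh$ and $x\mapsto g\bar xh$, with $g,h\in I$ [DV]. Multiplication by $\zeta$ moves all points of the sphere equally far, so we may take it to be right multiplication by a generator of a cyclic subgroup $Z$ of order 10.

The fibres are the cosets $xZ$. The symmetries permuting them are the maps $x\mapsto gxh$ with $h$ in the normaliser of $Z$, which has order 20. On the icosahedron of fibres, the elements $g$ induce the rotations, and $h\notin Z$ induces the antipodal map. So this group of order 1200 maps onto the full icosahedral group $A_5\times\mathbb Z/2$, with kernel $\langle\zeta\rangle$.

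**Colourings of the base.** By (3), the icosahedron has ten proper four-colourings up to renaming the colours. There are five positions for $C$ around $\mathbf a$, and each has two completions, exchanged by a reflection. The stabiliser of $\mathbf a$, of order 10, permutes these ten simply transitively.

Fix one of them. Its stabiliser $T$ then has order 12 and acts simply transitively on the fibres. A subgroup of order 12 in $A_5\times\mathbb Z/2$ is $A_4$ or $S_3\times\mathbb Z/2$. The latter contains reflections, which fix vertices of the icosahedron. So $T\cong A_4$. Being transitive on the four colour classes, $T$ acts on them as the alternating group.

**The orbit count.** Write $\mathbb F_2^3=\mathbb F_2^2\times\mathbb F_2$ with $t=(0,1)$, and name the four classes of our base colouring by the points of $\mathbb F_2^2$. Let $\Omega$ be the set of $2^{12}$ Hopf colourings above it. Every permutation $\pi$ of $\mathbb F_2^2$ is affine, and has exactly eight affine lifts

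$$\alpha(x,z)=(\pi x,\ z+\ell(x)),\qquad \ell:\mathbb F_2^2\to\mathbb F_2\ \text{ affine}.$$

By Theorem 2, every colouring is therefore equivalent to a member of $\Omega$.

The equivalences between members of $\Omega$ are the pairs $\gamma=(g,\alpha)$, acting by $c\mapsto\alpha\circ c\circ g^{-1}$. Here $g$ is one of the 120 symmetries lying over $T$, and $\alpha$ lifts the permutation $\pi$ that $g$ induces on the classes. These pairs form a group of order 960.

Suppose the image of $g$ in $T$ has order $k$. Then $g^k$ is a power of $\zeta$, so it acts on $\Omega$ by adding $\varepsilon t$ for some $\varepsilon\in\mathbb F_2$. Hence $\gamma^k$ acts by adding to $z$ the function

$$L=\varepsilon+\ell+\ell\circ\pi+\dots+\ell\circ\pi^{k-1}.$$

If $L\neq0$, then $\gamma$ has no fixed point. If $L=0$, it has $2^{12/k}$ fixed points, since there is one free choice on each cycle of fibres. It remains to count the $\ell$ with $L=0$.

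* For $k=1$, there is one.
* For $k=2$, the map $\pi$ is a translation by some $e\ne0$. So $\ell+\ell\circ\pi$ is the constant $\ell(0)+\ell(e)$, and there are four.
* For $k=3$, the map $\pi$ has one fixed point $x_0$. The four values of $\ell$ sum to zero, so $\ell+\ell\circ\pi+\ell\circ\pi^2$ is the constant $\ell(x_0)$. Again there are four.

The group $T$ has three elements of order 2 and eight of order 3, and each element has ten lifts $g$. By Burnside's lemma, the number of equivalence classes is

$$\frac{10}{960}\left(2^{12}+3\cdot4\cdot2^{6}+8\cdot4\cdot2^{4}\right)=\frac{5376}{96}=56.\qquad∎$$

**Remark 1.** The fibration has $14400/1200=12$ images under the symmetries of $K$. So there are $12\cdot10\cdot2^{12}/8=61{,}440$ colourings up to affine changes of colour alone. This agrees with the output of the search in [MZ].

**Remark 2.** Ma and Zheng also show that these manifolds have even intersection forms. This does not need the classification. By [DJ], $H^2(M;\mathbb F_2)$ is spanned by the products $\xi\eta$ of classes dual to the hypersurfaces over two adjacent facets. On the surface $F$ where these meet, orientability of $M$ gives $\xi+\eta=w_1(F)$. Wu's formula then gives $\xi\eta|_F=\xi^2+\xi w_1(F)=0$. Hence $(\xi\eta)^2=0$, so every class in $H^2(M;\mathbb F_2)$ has square zero.
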